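\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Ground states of the soliton bag model]{Ground states of the soliton bag model: binding threshold, zero modes and symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Friedberg--Lee soliton bag model with quark mass $m$ and coupling constant $g$, without any symmetry assumption. For every $g>0$, ground states exist if and only if $m\geq m_c(g)$, where $m_c(g)$ is of order $g^{-2}$, and they always solve the field equations. For quartic potentials, we then decide the question of their symmetry at weak and at strong coupling, uniformly in $m$. If $g$ is small, every ground state is spherically symmetric. If $g$ is large, the quark energy of every ground state is exactly zero, and no ground state has an axis of symmetry. The proof includes a construction of zero modes for three-dimensional Dirac operators with scalar potential, whose existence was conjectured by Gontier and Van Den Bosch.
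\end{abstract}

\maketitle

\section{Introduction and main results}

Bag models describe a hadron as a few relativistic quarks held in a cavity of the vacuum. In the soliton bag model of Friedberg and Lee \cite{FL1,FL2}, the cavity is produced by a scalar field which changes the mass of the quarks and is itself generated by them. Computations with this model usually start from the assumption that the state of lowest energy is spherically symmetric.

Le Treust \cite{LT} used the supersymmetry of the Dirac operator to turn the model into a minimization problem. For $g$ large enough, he obtained symmetric ground and excited state solutions, as well as a minimizer without symmetry constraint. He showed that this minimizer solves the field equations provided that $0$ is not an eigenvalue of the Dirac operator, and he pointed out that its spherical symmetry was unproved. For a free massless field, a normalized solution was found by Coti Zelati and Nolasco \cite{CZN}. The binding threshold of the non-relativistic counterpart of the model is computed by Lv and Zhang \cite{LZ}.

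Gontier and Van Den Bosch \cite{GV} recently minimized the lowest eigenvalue of a Dirac operator over scalar potentials of given $L^p$ norm. They proved that there are no zero modes in dimensions one and two, nor for radial potentials. They conjectured that zero modes exist in dimension three, and observed that this would force symmetry breaking in their problem.

In this paper, we find the exact range of existence of ground states and remove the spectral condition of \cite{LT}. We show that this condition in fact fails for \emph{every} ground state at strong coupling, and that spherical symmetry holds at weak coupling and is broken at strong coupling.

\subsection{The soliton bag model}
Let $N\geq1$ be the number of quarks and let $m,g>0$. The unknowns $\psi_i:\R^3\to\C^4$ and $\phi:\R^3\to\R$ satisfy
\begin{equation}\label{system}
\left\{\begin{array}{l}
-i\alpha\cdot\nabla\psi_i+\beta(m+g\phi)\psi_i=\lambda_i\psi_i,\quad \|\psi_i\|_{L^2}=1,\quad i=1,\dots,N,\\[2pt]
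-\Delta\phi+U'(\phi)+g\sum_{i=1}^N\psi_i^*\beta\psi_i=0,
\end{array}\right.
\end{equation}
with $\lambda_i\geq0$. Here $\alpha_k=\left(\begin{smallmatrix}0&\sigma_k\\ \sigma_k&0\end{smallmatrix}\right)$, $\beta=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and the $\sigma_k$ are the Pauli matrices. Because they carry a color, the quarks may share one wave function. The usual symmetric ansatz consists of a radial $\phi$ and of
\begin{equation}\label{ansatz}
\psi(x)=\begin{pmatrix}v(|x|)\,\xi_0\\ iu(|x|)\,\frac{\sigma\cdot x}{|x|}\,\xi_0\end{pmatrix},\qquad \xi_0=\begin{pmatrix}1\\0\end{pmatrix}.
\end{equation}

The potential $U\geq0$ is of class $\mathcal C^1$, with $U(0)=0$, and we always assume
\[\tag{H1}\label{H1} |U'(t)|\leq C(|t|+|t|^5).\]
Some statements also use
\[\tag{H2}\label{H2} \liminf_{t\to0}\frac{U(t)}{t^2}>0\quad\text{and}\quad\liminf_{|t|\to\infty}\frac{U(t)}{t^2}>0,\]
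\[\tag{H3}\label{H3} U\in\mathcal C^2,\quad |U''(t)|\leq C(1+t^2),\quad U''(t)\geq0\text{ for large }|t|.\]

\begin{remark}
The three hypotheses hold for every non-negative quartic polynomial with $U(0)=0<U''(0)$, that is, for the Friedberg--Lee potentials. This includes the case of two degenerate vacua, which is excluded in \cite{LT} by the assumption $U(t)\geq ct^2$. Hypothesis \eqref{H1} alone allows $U=0$.
\end{remark}

\subsection{Variational formulation}
For $V\in L^6(\R^3,\R)$, let
\[
H_{m,V}=-i\alpha\cdot\nabla+\beta(m+V),\qquad \lambda_m(V)=\operatorname{dist}\big(0,\sigma(H_{m,V})\big)\in[0,m].
\]
The spectrum is symmetric about $0$, so $\lambda_m(V)$ is its lowest non-negative point. On $\dot H^1=\{\phi\in L^6:\nabla\phi\in L^2\}$ we define, as in \cite{LT},
\[
F(\phi)=\int_{\R^3}\Big(\frac{|\nabla\phi|^2}2+U(\phi)\Big),\qquad \cE(\phi)=N\lambda_m(g\phi)+F(\phi),\qquad I(m,g)=\inf_{\dot H^1}\cE .
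\]
Under \eqref{H2}, fields of finite energy belong to $H^1$. A \emph{ground state} is a non-zero minimizer of $\cE$. Since $\cE(0)=Nm$, it satisfies
\begin{equation}\label{binding}
0<F(\phi)\leq N\big(m-\lambda_m(g\phi)\big).
\end{equation}
The energy $\sum_i\lambda_i+F(\phi)$ of any solution of \eqref{system} is at least $\cE(\phi)$. A solution built on a ground state therefore has the least energy among all solutions.

\subsection{Existence results}

\begin{theorem}\label{thm:existence}
Assume \eqref{H1}. For every $g>0$ there is $m_c(g)\in[0,Cg^{-2}]$ with the following properties.
\begin{enumerate}
\item A ground state exists if $m>m_c(g)$, and none exists if $m<m_c(g)$.
\item For every ground state $\phi$, there is $\psi\in H^1(\R^3,\C^4)$ such that $(\psi,\dots,\psi,\phi)$ solves \eqref{system} with $\lambda_i=\lambda_m(g\phi)\in[0,m)$.
\item If \eqref{H2} holds, then $m_c(g)\geq cg^{-2}$, and a ground state exists for $m=m_c(g)$.
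\end{enumerate}
The constants $c,C>0$ depend only on $N$ and $U$.
\end{theorem}

\begin{remark}
Under \eqref{H2}, the coupling needed for binding is thus of order $m^{-1/2}$ for all $m>0$. The test functions of \cite{LT} require $g\geq c\max\{1,m^{-1}\}$.
\end{remark}

\subsection{Symmetry and symmetry breaking}
We say that a function has an \emph{axis of symmetry} if it is invariant under all rotations about some line.

\begin{theorem}\label{thm:symmetry}
Assume \eqref{H2} and \eqref{H3}. There are $0<g_1\leq g_2<\infty$, depending only on $N$ and $U$, such that the following holds for every $m\geq m_c(g)$ and every ground state $\phi$.
\begin{enumerate}
\item If $g<g_1$, then $\lambda_m(g\phi)>0$ and $\phi$ is radial up to a translation. The quark wave function has the form \eqref{ansatz}, up to a rotation and a phase.
\item If $g>g_2$, then $\lambda_m(g\phi)=0$ and $\phi$ has no axis of symmetry.
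\end{enumerate}
\end{theorem}

\begin{remark}
For $g>g_2$, the symmetric solutions of \cite{LT} are consequently not of least energy, and its non-symmetric existence theorem gives no solution of \eqref{system}, since the condition $0\notin\sigma(H_{m,g\phi})$ is never met. The solutions of least energy are those of Theorem \ref{thm:existence}.
\end{remark}

\begin{remark}\label{rem:MIT}
In the original model, $m=g\phi_v$, where $\phi_v$ is the vacuum value of the field. We will see that, as $g\to\infty$,
\[
I(g\phi_v,g)\sim\frac{e_*\phi_v}g,\qquad e_*=\min\Big\{\frac12\int|\nabla V|^2:\ V\in\dot H^1,\ \lambda_1(V)=0\Big\}>0 .
\]
The ground state energy tends to zero, at a rate which depends neither on $N$ nor on $U$.
\end{remark}

Theorem \ref{thm:symmetry} leaves open the intermediate couplings $g_1\leq g\leq g_2$. We do not consider excited states.

\subsection{Zero modes}

\begin{theorem}\label{thm:zero}
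For every $m>0$ there is $V\in\mathcal C_c^\infty(\R^3,\R)$ such that $0$ is an eigenvalue of $H_{m,V}$. No potential $V\in L^6(\R^3,\R)$ with this property has an axis of symmetry.
\end{theorem}

\begin{remark}
The first statement proves the conjecture of \cite{GV}, and the second extends their result on radial potentials. The authors of \cite{GV} report that an AI system seems to have found a construction of zero modes, which they postpone to a later manuscript. We have not seen it and claim no priority over it. For magnetic potentials, zero modes go back to Loss and Yau \cite{LY}.
\end{remark}

Section \ref{sec:susy} contains the spectral preliminaries. In Section \ref{sec:zero} we prove Theorem \ref{thm:zero}, by showing that a rapidly oscillating real mass can act as an imaginary one. Theorem \ref{thm:existence} is proved in Section \ref{sec:existence}. In Section \ref{sec:stability} we show that a small positive eigenvalue can always be lowered, to first or to second order. This is what makes the quark energy vanish exactly at finite $g$. Theorem \ref{thm:symmetry} is proved in Section \ref{sec:limits}.

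\section{Supersymmetry and spectral estimates}\label{sec:susy}

We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|=\|\cdot\|_2$. Scalar products are antilinear in the first variable and repeated indices are summed. Potentials and their variations are real.

\subsection{Reduction to two components}
This reduction is the one of \cite[Chapter 5]{Th} and \cite{LT}. On $\C^2$-valued functions, let
\[
T=\sigma\cdot\nabla,\qquad M=m+V,\qquad D=D_{m,V}=T+M,\qquad D^*=-T+M .
\]
We have $\|(T+m)\omega\|^2=\|\nabla\omega\|^2+m^2\|\omega\|^2$ and
\begin{equation}\label{GN}
\|V\omega\|\leq C\|V\|_6\|\omega\|^{1/2}\|\nabla\omega\|^{1/2}.
\end{equation}
Multiplication by $V\in L^6$ is compact from $H^1$ to $L^2$. Hence $H_{m,V}$ is self-adjoint on $H^1$, with essential spectrum $\R\setminus(-m,m)$. The unitary map $\Psi(\omega,\omega')=2^{-1/2}\big(\omega+\omega',\,i(\omega-\omega')\big)$ satisfies
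\begin{equation}\label{susy}
H_{m,V}\Psi(\omega,\omega')=\Psi(D^*\omega',D\omega),\qquad \Psi^*\beta\Psi=2\re(\omega'^*\omega).
\end{equation}
The antiunitary map $J(\omega_1,\omega_2)=(\bar\omega_2,-\bar\omega_1)$ satisfies
\[
J^2=-1,\qquad J\sigma_k=-\sigma_kJ,\qquad JD=D^*J,\qquad (Ja)^*b=\det(b,a).
\]
It follows that
\[
\lambda_m(V)=\inf\{\|D\omega\|:\ \omega\in H^1,\ \|\omega\|=1\},
\]
and that the infimum is attained when it is less than $m$. In particular, $\lambda_m(V)$ is continuous in $V\in L^6$ and $1$-Lipschitz in $M\in L^\infty$. It is invariant under isometries of $\R^3$. A \emph{zero mode} of $(m,V)$ is a non-zero $\omega\in H^1$ with $D\omega=0$. One exists if and only if $0$ is an eigenvalue of $H_{m,V}$.

Suppose that $0<\lambda=\lambda_m(V)<m$. Let $\omega$ be a normalized minimizer and $\omega'=D\omega/\lambda$. Then
\begin{equation}\label{pair}
D\omega=\lambda\omega',\qquad D^*\omega'=\lambda\omega,\qquad\|\omega'\|=1,\qquad\langle J\omega',\omega\rangle=0 .
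\end{equation}
The last identity holds because $\langle J\omega,D\omega\rangle=\langle JD\omega,\omega\rangle=-\langle J\omega,D\omega\rangle$. Since $J\omega'$ is also a minimizer, $\lambda^2$ is at least a double eigenvalue of $D^*D$.

We will also need the limit $m\to0$. Let $\cH_m=H^1$ for $m>0$ and $\cH_0=\dot H^1$. The operator $G_m=(T+m)^{-1}$ is an isomorphism from $L^2$ onto $\cH_m$, and $\|\nabla G_mh\|\leq\|h\|$. The symbol of $G_m-G_0$ has norm $m|p|^{-1}(|p|^2+m^2)^{-1/2}$, so a Hilbert--Schmidt bound gives
\begin{equation}\label{HS}
\|V(G_m-G_0)\|_{L^2\to L^2}\leq Cm^{1/2}\|V\|.
\end{equation}

\subsection{A priori bounds}

\begin{lemma}\label{lem:apriori}
Assume \eqref{H1} and \eqref{H2}. If $\phi$ is a ground state, then
\[
g^2m\geq c\qquad\text{and}\qquad F(\phi)\geq c\min\{1,\ g^{-2},\ m^{-3}g^{-4}\}.
\]
\end{lemma}

\begin{proof}
Let $V=g\phi$, $\|\omega\|=1$ and $x=\|\nabla\omega\|$. Then $\|V\omega\|\leq sx$ with $s=C\|V\|_3$. If $s\leq1$, we get $\|D\omega\|\geq\sqrt{x^2+m^2}-sx\geq m\sqrt{1-s^2}$. In all cases, therefore, $m-\lambda_m(V)\leq ms^2$. By \eqref{H2}, the function $G(t)=\int_0^t\sqrt{2U}$ satisfies $|G(t)|\geq ct^2$. The Modica--Mortola inequality \cite{Mo} and the Sobolev inequality give
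\[
\|\phi\|_3^2\leq C\|G(\phi)\|_{3/2}\leq C\|\nabla G(\phi)\|_1\leq CF(\phi).
\]
With \eqref{binding}, we obtain $F(\phi)\leq Cmg^2F(\phi)$, which is the first claim.

For the second claim, we may assume that $F(\phi)\leq1$ and that $g^2F(\phi)$ is so small that $s\leq1/4$. Since $t^2\leq C(U(t)+t^6)$, we have $\|\phi\|^2\leq CF(\phi)$. Using $\|\omega\|_4^2\leq Cx^{3/2}$, we find
\[
\|D\omega\|^2\geq m^2+(1-2s)x^2-Cm\|V\|x^{3/2}\geq m^2-Cm^4\|V\|^4 .
\]
Hence $F(\phi)\leq N(m-\lambda_m(V))\leq Cm^3g^4F(\phi)^2$.
\end{proof}

\subsection{Compactness of eigenfunctions}
We write $(m_n,V_n)\to(m,V)$ if $m_n\to m\geq0$ and $V_n\to V$ in $L^6$, and if moreover $V_n\to V$ in $L^2$ when $m=0$. For a fixed positive mass, part (a) below is essentially the compactness lemma of \cite{GV}.

\begin{lemma}\label{lem:compact}
Let $0<m_n\to m\geq0$ and $\kappa>0$. Assume that $\lambda_n=\lambda_{m_n}(V_n)\leq(1-\kappa)m_n$ and that $\lambda_n\to\lambda$.
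\begin{itemize}
\item[(a)] If $(V_n)$ is bounded in $\dot H^1$, and in $H^1$ when $m=0$, then up to translations and extraction $V_n\rightharpoonup V$, and $\lambda$ is an eigenvalue of $H_{m,V}$.
\item[(b)] If $(m_n,V_n)\to(m,V)$, then any normalized eigenfunctions of $H_{m_n,V_n}$ for $\lambda_n$ converge in $H^1$, up to extraction.
\end{itemize}
\end{lemma}

\begin{proof}
Normalize the eigenfunctions by $\|\nabla\psi_n\|^2+m_n^2\|\psi_n\|^2=1$. We have $\psi_n=-\mathcal R_n\beta V_n\psi_n$, where the symbol of $\mathcal R_n=(H_{m_n,0}-\lambda_n)^{-1}$ is bounded by $\kappa^{-1}(|p|^2+m_n^2)^{-1/2}$. In particular, $\|V_n\psi_n\|\geq\kappa$.

(a) If $m>0$, then $(\psi_n)$ is bounded in $H^1$ and $\|\psi_n\|_3\geq c$. By \cite[Lemma I.1]{Li}, it has a non-zero weak limit $\psi$ after translation and extraction. If $m=0$, the same conclusion follows by summing over unit cubes $Q$:
\[
\kappa^2\leq\sum_Q\|V_n\|_{L^4(Q)}^2\|\psi_n\|_{L^4(Q)}^2\leq C\|V_n\|_{H^1}^2\sup_Q\|\psi_n\|_{L^4(Q)}^2 .
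\]
Local compactness gives $H_{m,V}\psi=\lambda\psi$. When $m=0$, we must still check that $\psi\in L^2$. A multiplier bounded by $|p|^{-1}$ maps $L^{3/2}$ to $L^3$ and $L^{6/5}$ to $L^2$. As $V\in L^2$ and $\psi\in L^6$, we get successively $V\psi\in L^{3/2}$, $\psi\in L^3$, $V\psi\in L^{6/5}$ and $\psi\in L^2$.

(b) Let $\psi_n\rightharpoonup\psi$ in $\cH_m$. Multiplication by $V$ is compact from $\cH_m$ to $L^2$, so $V_n\psi_n\to V\psi$ in $L^2$, and $\psi\neq0$. The symbols of $\mathcal R_n$ converge pointwise, so $\psi_n\to\psi$ in $\cH_m$. When $m=0$, the chain of implications used in (a) gives convergence in $L^3$ and then in $L^2$.
\end{proof}

\section{Zero modes}\label{sec:zero}

We use periodic correctors, as in \cite{BLP}. For Dirac operators, effective potentials of second order in the oscillation are derived in this way in \cite{BD}. Here the useful term is of fourth order.

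\subsection{The cell problem}
Let $q_1=e_1$, $q_2=e_2$, $q_3=e_1+e_3$ and $q_4=-q_1-q_2-q_3$. Define the real periodic function
\[
P(y)=2\re\big(e^{iq_1\cdot y}+e^{iq_2\cdot y}+e^{iq_3\cdot y}+ie^{iq_4\cdot y}\big),
\]
and denote mean values by $[\,\cdot\,]$. Let $\Xi_0$ be the identity matrix. For $k=0,\dots,3$, let $\Xi_{k+1}$ be the matrix-valued trigonometric polynomial of mean zero such that
\[
T\Xi_{k+1}+P\Xi_k=[P\Xi_k].
\]

\begin{lemma}\label{lem:cell}
We have $[P\Xi_k]=0$ for $k=0,1,2$, and $[P\Xi_3]=\frac{2i}9\,\Xi_0$.
\end{lemma}

\begin{proof}
On functions of mean zero, $T^{-1}$ has the odd symbol $\gamma(k)=-i\sigma\cdot k/|k|^2$. We set $\gamma(0)=0$. Clearly $[P]=0$, and $[P\Xi_1]=0$ because $\gamma$ is odd. A relation $\sum n_jq_j=0$ holds only if all the $n_j$ are equal. Hence no three frequencies of $P$ add up to zero, and $[P\Xi_2]=0$. Finally,
\[
[P\Xi_3]=-\sum_{p_1+\dots+p_4=0}\hat P(p_1)\cdots\hat P(p_4)\,\gamma(k_3)\gamma(k_2)\gamma(k_1),\qquad k_j=p_1+\dots+p_j .
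\]
The quadruples made of two opposite pairs cancel under $p\mapsto-p$. The others are the permutations of $\pm(q_1,\dots,q_4)$, for which the product of the coefficients is $\pm i$. Thus $[P\Xi_3]=-2i\Sigma$, where $\Sigma$ is the sum of $\gamma(k_3)\gamma(k_2)\gamma(k_1)$ over $p_j=q_{\pi(j)}$, $\pi\in\mathfrak S_4$.

Reversing the order of the $p_j$ changes $(k_1,k_2,k_3)$ into $-(k_3,k_2,k_1)$. Moreover,
\[
(\sigma\cdot k_3)(\sigma\cdot k_2)(\sigma\cdot k_1)-(\sigma\cdot k_1)(\sigma\cdot k_2)(\sigma\cdot k_3)=-2i\det(k_1,k_2,k_3),
\]
and $\det(k_1,k_2,k_3)=\sgn\pi$. Therefore $\Sigma$ is the scalar
\[
\Sigma=\sum_\pi\frac{\sgn\pi}{|q_{\pi(1)}|^2\,|q_{\pi(1)}+q_{\pi(2)}|^2\,|q_{\pi(4)}|^2}.
\]
The $|q_j|^2$ are $1,1,2,6$, while $|q_1+q_2|^2=2$, $|q_1+q_3|^2=5$ and $|q_2+q_3|^2=3$. We group the terms according to whether $\{\pi(1),\pi(4)\}$ or its complement is $\{1,4\}$, $\{1,2\}$ or $\{1,3\}$. This gives
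\[
\Sigma=2\Big\{\big(\tfrac16+\tfrac12\big)\big(\tfrac12-\tfrac15\big)+\big(1+\tfrac1{12}\big)\big(\tfrac15-\tfrac13\big)+\big(\tfrac12+\tfrac16\big)\big(\tfrac13-\tfrac12\big)\Big\}=-\frac19 .\qedhere
\]
\end{proof}

\subsection{Construction of zero modes}

\begin{proposition}\label{prop:zero}
For every $m>0$ there is $V_m\in\mathcal C_c^\infty(\R^3,\R)$ with $\lambda_m(V_m)=0$. For $0<m\leq2$, the $V_m$ can be chosen bounded in $\mathcal C^1$ and supported in a fixed ball.
\end{proposition}

\begin{proof}
We begin with a complex potential. Fix a real, even, non-zero $\chi\in\mathcal C_c^\infty$. The operator $\chi^2G_0\chi^2$ is compact, skew-adjoint and non-zero, and it anticommutes with $x\mapsto-x$. It therefore has an eigenvalue $i/b$ with $b>0$. Hence the operator $L(z)=1+z\chi^4G_0$ on $L^2$ fails to be invertible at $z_0=ib$, and such points are isolated.

Choose $K$ of finite rank with $L(z_0)+K$ invertible. Choose a closed disc $\Delta\subset\{\im z>0\}$ centered at $z_0$ such that $L+K$ is invertible on $\Delta$ and $L$ is invertible on $\partial\Delta$. The holomorphic function $\det\big(1-K(L(z)+K)^{-1}\big)$ has positive winding number along $\partial\Delta$. If $\tilde L$ is continuous on $\Delta$ and uniformly close to $L$, the corresponding determinant has the same winding number, so it vanishes somewhere. Thus
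\begin{equation}\label{degree}
\ker\tilde L(z)\neq\{0\}\quad\text{for some }z\in\Delta .
\end{equation}

We now imitate $z\chi^4$ by a real potential. For $z\in\Delta$ and $\delta>0$, let $a=(\frac92\im z)^{1/4}\chi$ and
\[
V_z(x)=(\re z)\chi^4+\delta^{-3}aP(x/\delta^4),\qquad \Xi(x)=\sum_{k=0}^4\delta^ka^k\,\Xi_k(x/\delta^4).
\]
In $D_{m,V_z}(\Xi\omega)$, collect the terms in which $T$ falls on the fast variable and those which contain $P$. By Lemma \ref{lem:cell}, they add up to
\[
\sum_{k=0}^3\delta^{k-3}a^{k+1}(T\Xi_{k+1}+P\Xi_k)\omega+\delta a^5P\Xi_4\omega=i(\im z)\chi^4\omega+\delta a^5P\Xi_4\omega .
\]
The other terms give $(T+m+(\re z)\chi^4)\omega$, plus an error supported in $\operatorname{supp}\chi$ and bounded by $C\delta(|\omega|+|\nabla\omega|)$ for $m\leq1$. With \eqref{HS}, we obtain
\[
\tilde L(z):=D_{m,V_z}\,\Xi\,G_m=L(z)+O(\delta+m^{1/2})
\]
in operator norm, uniformly on $\Delta$, and $\tilde L$ is continuous in $z$.

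Fix $\delta$ and $m_*$ small, so that $\Xi(x)$ is invertible and \eqref{degree} applies for $0<m\leq m_*$. If $0\neq h\in\ker\tilde L(z)$, then $\Xi G_mh$ is a zero mode of $(m,V_z)$. For $m>m_*$, take $V_m(x)=sV_{m_*}(sx)$ with $s=m/m_*$.
\end{proof}

\subsection{Potentials with an axis of symmetry}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Only the second statement remains. Let $V$ be independent of $\varphi$ in cylindrical coordinates $(\rho,\varphi,x_3)$. The space $\ker D$ is finite-dimensional and invariant under the rotations about the axis. If it is not trivial, it contains some $\omega\neq0$ with $(-i\partial_\varphi+\sigma_3/2)\omega=j\omega$, where $j\in\mathbb Z+\frac12$. Write $\sigma_\rho=\sigma\cdot e_\rho$ and $\sigma_\varphi=\sigma\cdot e_\varphi$. On such spinors,
\[
\sigma_\varphi D=-i\sigma_3\Big(\partial_\rho+\frac1{2\rho}\Big)+i\sigma_\rho\partial_3+M\sigma_\varphi+\frac{ij}\rho .
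\]
The first three terms are symmetric, so
\[
\im\langle\omega,\sigma_\varphi D\omega\rangle=j\int\frac{|\omega|^2}\rho .
\]
This identity extends from smooth spinors to $H^1$, since $\int|\omega|^2/\rho\leq2\|\omega\|\|\nabla\omega\|$. As $j\neq0$, it contradicts $D\omega=0$.
\end{proof}

\section{Existence of ground state solutions}\label{sec:existence}

\subsection{Minimizers and the threshold}
We prove parts (1) and (3) of Theorem \ref{thm:existence}. Let
\[
m_c(g)=\inf\{m>0:\ I(m,g)<Nm\}.
\]
Since $I$ is $N$-Lipschitz in $m$, we have $I(m,g)<Nm$ for every $m>m_c(g)$.

\emph{Existence for $m>m_c$.} A minimizing sequence $(\phi_n)$ is bounded in $\dot H^1$, and $\lambda_m(g\phi_n)$ stays away from $m$. By Lemma \ref{lem:compact}(a), we may assume that $\phi_n\rightharpoonup\phi$ with $\lambda_m(g\phi)\leq\lim\lambda_m(g\phi_n)<m$. By Fatou's lemma, $F(\phi)\leq\liminf F(\phi_n)$. Hence $\phi$ is a ground state.

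\emph{Non-existence for $m<m_c$.} Let $\phi$ be a ground state for the mass $m$. Let $V=g\phi$, let $\omega$ be a normalized minimizer of $\|D_{m,V}\omega\|$, and let $m'>m$. Then
\[
\lambda':=\lambda_{m'}(V)\leq\|D_{m',V}\omega\|\leq\lambda_m(V)+m'-m .
\]
Suppose that both inequalities are equalities. The second gives $D_{m',V}\omega=\lambda'\omega$ with $\lambda'>0$. The first then gives $D^*_{m',V}\omega=\lambda'\omega$, by \eqref{pair}. Hence $T\omega=0$, which is absurd. It follows that $I(m',g)<\cE(\phi)+N(m'-m)\leq Nm'$ for all $m'>m$, so $m\geq m_c(g)$.

\emph{The bound $m_c\leq Cg^{-2}$.} Assume that $g^2m$ is larger than a suitable constant. If $m\leq2$, then $g\geq1$, and Proposition \ref{prop:zero} gives $\cE(V_m/g)\leq Cg^{-2}<Nm$. If $m\geq2$, then $gm\geq1$. Fix $\omega\in\mathcal C_c^\infty$ with $\|\omega\|=\|\nabla\omega\|=1$, and $\chi\in\mathcal C_c^\infty$ equal to $1$ on its support. For $\phi=-2\chi/(gm)$, we have
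\[
\lambda_m(g\phi)^2\leq1+(m-2/m)^2\leq(m-1/m)^2,\qquad F(\phi)\leq C(gm)^{-2}<N/m .
\]
Again $\cE(\phi)<Nm$.

\emph{Part (3).} Lemma \ref{lem:apriori} gives $m_c(g)\geq cg^{-2}$. Let $\phi_n$ be ground states for masses $m_n\downarrow m_c(g)$. By \eqref{binding} and Lemma \ref{lem:apriori}, $m_n-\lambda_{m_n}(g\phi_n)$ is bounded away from $0$. Lemma \ref{lem:compact}(a) and the continuity of $I$ then give a non-zero minimizer for $m=m_c(g)$.

\subsection{Euler--Lagrange equations}
We prove part (2). Let $\phi$ be a ground state, $D=D_{m,g\phi}$ and $\lambda=\lambda_m(g\phi)<m$. Let $\omega$ be a normalized minimizer of $\|D\omega\|$. For $\eta\in\mathcal C_c^\infty(\R^3,\R)$ and $\zeta\in H^1$, the function
\begin{equation}\label{variation}
t\mapsto N\frac{\|(D+tg\eta)(\omega+t\zeta)\|}{\|\omega+t\zeta\|}+F(\phi+t\eta)
\end{equation}
is minimal at $t=0$. Write $F'(\phi)\eta=\int\big(\nabla\phi\cdot\nabla\eta+U'(\phi)\eta\big)$.

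If $\lambda>0$, take $\zeta=0$ and differentiate. With $\omega'$ as in \eqref{pair}, we get $F'(\phi)\eta+Ng\re\langle\omega',\eta\omega\rangle=0$. By \eqref{susy}, $\psi=\Psi(\omega,\omega')/\sqrt2$ gives a solution of \eqref{system}.

If $\lambda=0$, the two one-sided derivatives of \eqref{variation} give
\[
|F'(\phi)\eta|\leq N\|D\zeta+g\eta\omega\|\qquad\text{for all }\zeta,\eta .
\]
By the Hahn--Banach theorem, there is $\xi\in L^2$ with $\|\xi\|\leq1$ such that
\[
F'(\phi)\eta+N\re\langle\xi,D\zeta+g\eta\omega\rangle=0\qquad\text{for all }\zeta,\eta .
\]
Taking $\eta=0$ shows that $\xi\in\ker D^*$. Write $\xi=\sin(2\theta)\,\omega'$, where $\omega'$ is a unit vector of $\ker D^*$. If $\xi=0$, we take $\omega'=J\omega$. Then $\psi=\Psi(\cos\theta\,\omega,\sin\theta\,\omega')$ is a normalized element of $\ker H_{m,g\phi}$, and $\psi^*\beta\psi=\re(\xi^*\omega)$. Taking $\zeta=0$ gives the last equation of \eqref{system}. The proof of Theorem \ref{thm:existence} is complete. \qed

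\section{Stability of zero modes}\label{sec:stability}

The first variation of a small positive eigenvalue is $\re(\omega'^*\omega)$, and this function might tend to zero with the eigenvalue. We therefore also use the second variation, tested on oscillating perturbations. Similar arguments are used for abnormal extremals in control theory \cite{AS}.

\subsection{A rigidity lemma}
For two spinors $\omega,\omega'$ and $\nu\in\R^3$, let
\[
w=\omega'^*\omega,\qquad S_\nu=\omega'^*(\sigma\cdot\nu)\,\partial_\nu\omega-(\partial_\nu\omega')^*(\sigma\cdot\nu)\,\omega .
\]

\begin{lemma}\label{lem:rigidity}
Let $m\geq0$ and $V\in L^6$. Let $\omega,\omega'\in H^1$ satisfy $D\omega=D^*\omega'=0$. If $\re w=0$ and $\re S_\nu=0$ for all $\nu$, then $\omega$ and $J\omega'$ are linearly dependent.
\end{lemma}

\begin{proof}
Write $\omega'=J\tilde\omega$, so that $D\tilde\omega=0$. The matrix $\Phi=(\omega,\tilde\omega)$ satisfies $T\Phi=-M\Phi$ and $\det\Phi=w$. Since $(T+1)^{-1}$ maps $L^q$ to $W^{1,q}$ for $1<q<\infty$, we find successively that $\Phi$ belongs to $W^{1,3}$, $W^{1,4}$ and $W^{1,6}$. In particular, $\Phi$ is continuous and tends to $0$ at infinity.

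\emph{Step 1: an equation for $w$.} On the open set $\{w\neq0\}$, write
\[
A_j=(\partial_j\Phi)\Phi^{-1}=a_j+B_{jk}\sigma_k\in L^6_{\rm loc}.
\]
As $w$ is purely imaginary, $a_j=\partial_jw/(2w)=\partial_ju$, where $u=\frac12\log|w|$ is real. We have $\partial_j\omega=A_j\omega$ and $(\partial_j\omega')^*=\omega'^*(a_j-B_{jk}\sigma_k)$, whence $S_\nu=2wB_{jk}\nu_j\nu_k$. The symmetric part of $B$ is therefore a real matrix $B^0$. The trace-free part of the equation $\sigma_jA_j=-M$ reads $\epsilon_{jkl}B_{jk}=ia_l$. Thus
\[
B_{jk}=B^0_{jk}+\tfrac i2\epsilon_{jkl}a_l,\qquad \re\cof B=\cof B^0-\tfrac14a\otimes a,
\]
where $(\cof B)_{lk}=\frac12\epsilon_{lij}\epsilon_{kpq}B_{ip}B_{jq}$. The compatibility condition $\partial_iA_j-\partial_jA_i=A_iA_j-A_jA_i$ holds in the sense of distributions. It gives $\epsilon_{lij}\partial_iB_{jk}=2i(\cof B)_{lk}$, whose imaginary part is
\begin{equation}\label{gauss}
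(\Delta u)\,\mathrm{Id}-\nabla^2u+\nabla u\otimes\nabla u=4\cof B^0 .
\end{equation}
Taking the trace, we see that $\Delta u\in L^3_{\rm loc}$, and then that $u\in W^{2,3}_{\rm loc}$. Since $\det\cof B^0=(\det B^0)^2\geq0$, the left-hand side of \eqref{gauss} cannot be negative definite on a set of positive measure.

\emph{Step 2: $w\equiv0$.} If not, the set $\Omega=\{u>\max u-1\}$ is relatively compact in $\{w\neq0\}$ and lies in a ball $\{|x|\leq r\}$. Let $v=u+\eps|x|^2$ with $\eps r^2=1/4$. Then $\max_{\bar\Omega}v>\max_{\partial\Omega}v$. We claim that
\[
Z(v)=\{x\in\Omega:\ \nabla^2v\leq0,\ |\nabla v|\leq\eps r\}
\]
has positive measure. This is the Bony--Lions maximum principle \cite{Li2}, and we recall the argument. Let $v_k$ be mollifications of $v$. For large $k$, the set $\nabla v_k(Z(v_k))$ contains a fixed ball, so $\int_{Z(v_k)}|\det\nabla^2v_k|\geq c$. These determinants converge in $L^1(\Omega)$, so $|Z(v_k)|\geq c'$. Along a subsequence for which the first and second derivatives converge almost everywhere, $\limsup_kZ(v_k)\subset Z(v)$ up to a null set. This proves the claim.

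On $Z(v)$, we have $\nabla^2u\leq-2\eps$ and $|\nabla u|^2\leq9\eps^2r^2=9\eps/4$. The left-hand side of \eqref{gauss} is then at most $-4\eps+9\eps/4<0$, in contradiction with Step 1.

\emph{Step 3: conclusion.} We may assume that $\omega\not\equiv0$. On a ball where $\omega\neq0$, Step 2 gives $\tilde\omega=f\omega$ for a scalar function $f\in W^{1,6}_{\rm loc}$. The equations imply $(\sigma\cdot\nabla f)\omega=0$. The bilinear form $(Ja)^*\sigma_kb$ is symmetric, so
\[
S_\nu=-(\partial_\nu f)\,(J\omega)^*(\sigma\cdot\nu)\omega .
\]
At a given point, rotate the axes so that $\omega=(|\omega|,0)$. Then $\nabla f=b\,(1,i,0)$ for some $b\in\C$, and $S_\nu=b|\omega|^2(\nu_1+i\nu_2)^2$. The hypothesis on $S_\nu$ forces $b=0$. Hence $f$ is constant on the ball, and $\tilde\omega-f\omega$ is an element of $\ker D$ which vanishes there.

By Jerison's theorem \cite{Je}, an $H^1_{\rm loc}$ solution of a Dirac equation on $\R^3$ with potential in $L^{7/2}_{\rm loc}$ which vanishes on an open set is identically zero. Thus $\tilde\omega=f\omega$ on $\R^3$.
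\end{proof}

\subsection{Exact vanishing of the eigenvalue}

\begin{proposition}\label{prop:exact}
Let $m_n>0$ and $(m_n,V_n)\to(m,V)$. Assume that $\lambda_n=\lambda_{m_n}(V_n)\to0$ and that $\lambda_n\leq(1-\kappa)m_n$ for some $\kappa>0$. Assume also that
\begin{equation}\label{penalty}
\lambda_{m_n}(V_n+\eta)+\Theta_n(\eta)\geq\lambda_n\qquad\text{for all }\eta\in\mathcal C_c^\infty(\R^3,\R),
\end{equation}
where $\Theta_n(0)=0$ and $\Theta_n\to0$ in $\mathcal C^2_{\rm loc}$ on every finite-dimensional subspace. Then $\lambda_n=0$ for all large $n$.
\end{proposition}

\begin{proof}
Suppose that $\lambda_n>0$ along a subsequence. Let $D_n=D_{m_n,V_n}$ and take $\omega_n,\omega_n'$ as in \eqref{pair}. By Lemma \ref{lem:compact}(b), we may assume that they converge in $H^1$ to $\omega\in\ker D$ and $\omega'\in\ker D^*$. The spinors $\omega$ and $J\omega'$ are orthonormal. We will contradict Lemma \ref{lem:rigidity}.

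\emph{Step 1: first variation.} We have $\lambda_{m_n}(V_n+t\eta)\leq\|\lambda_n\omega_n'+t\eta\omega_n\|$. By \eqref{penalty}, $\re\langle\omega_n',\eta\omega_n\rangle=-\Theta_n'(0)\eta\to0$. Hence $\re w=0$.

\emph{Step 2: second variation.} The operator $D:\cH_m\to L^2$ is Fredholm of index $0$. Choose $K=\sum_{i=1}^r\langle b_i,\cdot\rangle c_i$, with $b_i,c_i\in\mathcal C_c^\infty$, such that $D+K$ has an inverse $R$. We have $(D_n+K)G_{m_n}\to(D+K)G_m$ in norm on $L^2$, by \eqref{HS} if $m=0$. So $R_n=(D_n+K)^{-1}:L^2\to H^1$ exists for large $n$, and $\chi R_n\to\chi R$ in norm on $L^2$ for every $\chi\in\mathcal C_c^\infty$. Define
\[
Q_n(\eta)=\re\langle\eta\omega_n',R_n\eta\omega_n\rangle,\qquad Q(\eta)=\re\langle\eta\omega',R\eta\omega\rangle .
\]
We claim that $Q$ is not positive definite on any subspace $E\subset\mathcal C_c^\infty(\R^3,\R)$ of dimension $2r+2$.

Given $E$ and $n$, there is a unit vector $\eta_n\in E$ such that $\zeta=-R_n\eta_n\omega_n$ satisfies $K\zeta=0$ and $\re\langle\omega_n,\zeta\rangle=0$. Indeed, these are at most $2r+1$ real linear conditions. Then $\|\omega_n+t\zeta\|\geq1$ and
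\[
(D_n+t\eta_n)(\omega_n+t\zeta)=\lambda_n\omega_n'+t^2\eta_n\zeta .
\]
For fixed $n$, it follows that $\lambda_{m_n}(V_n+t\eta_n)\leq\lambda_n-t^2Q_n(\eta_n)+O(t^4)$. By \eqref{penalty},
\[
Q_n(\eta_n)\leq\tfrac12\Theta_n''(0)(\eta_n,\eta_n)\to0 .
\]
Any limit point $\eta$ of $(\eta_n)$ satisfies $Q(\eta)\leq0$, which proves the claim.

\emph{Step 3: oscillating variations.} Fix a real $a\in\mathcal C_c^\infty$ and a unit vector $\nu$. Let $s=\sigma\cdot\nu$, $\xi=as\omega$ and $\xi'=as\omega'$. For a real trigonometric polynomial $f$ of one variable, with mean zero, put
\[
f_k=f(k\nu\cdot x),\qquad\eta_k=a\,f'(k\nu\cdot x).
\]
We have $k\eta_k\omega=D(f_k\xi)-f_kD\xi$ and $k\eta_k\omega'=-D^*(f_k\xi')+f_kD^*\xi'$. Thus $kR\eta_k\omega=f_k\xi-Rh_k$, where $h_k=f_kD\xi+K(f_k\xi)$. This gives
\[
k^2\langle\eta_k\omega',R\eta_k\omega\rangle=\langle k\eta_k\omega',f_k\xi\rangle+\langle f_k\xi',DRh_k\rangle-\langle f_kD^*\xi',Rh_k\rangle .
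\]
Let $k\to\infty$. The first term equals $-\frac12\int f_k^2\,\partial_\nu(a^2\omega'^*s\omega)$. It tends to $0$, because $f_k^2$ converges weakly to the constant $[f^2]$. Since $h_k\rightharpoonup0$ in $L^2$, we have $Rh_k\to0$ in $L^2_{\rm loc}$, so the third term tends to $0$. Finally, $DRh_k=f_kD\xi+K(f_k\xi-Rh_k)$, and the last part tends to $0$ in $L^2$. Hence
\[
k^2Q(\eta_k)\to[f^2]\,\re\langle\xi',D\xi\rangle .
\]
Both sides are quadratic forms in $f$. Letting $f$ range over a space of dimension $2r+2$, we deduce from Step 2 that $\re\langle\xi',D\xi\rangle\leq0$.

Now $sTs=2s\partial_\nu-T$, $T\omega=-M\omega$ and $T\omega'=M\omega'$. In particular $\operatorname{div}(\omega'^*\sigma\omega)=0$, and an integration by parts gives
\[
\langle\xi',D\xi\rangle=\int a^2(S_\nu+2Mw).
\]
As $a$ is arbitrary and $\re w=0$, the quadratic form $\nu\mapsto\re S_\nu$ is non-positive almost everywhere. Its trace is $-2M\re w=0$, so it vanishes. By Lemma \ref{lem:rigidity}, $\omega$ and $J\omega'$ are linearly dependent, a contradiction.
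\end{proof}

\begin{corollary}\label{cor:stable}
Let $m_n>0$ and $(m_n,W_n)\to(m,W)$. Assume that $\lambda_{m_n}(W_n)\to0$ and $\lambda_{m_n}(W_n)\leq m_n/2$. There are $\eta_n\to0$ in $H^1$ such that $\lambda_{m_n}(W_n+\eta_n)=0$ for large $n$.
\end{corollary}

\begin{proof}
Let $\eps_n=\lambda_{m_n}(W_n)^{1/2}$, which we may assume positive. The Hilbert space $Y=\{\eta\in H^2:|x|\eta\in L^2\}$ is compactly embedded in $H^1$. Hence $\lambda_{m_n}(W_n+\eta)+\eps_n\|\eta\|_Y^2$ has a minimizer $\eta_n\in Y$. Comparison with $\eta=0$ gives $\|\eta_n\|_Y^2\leq\eps_n$ and $\lambda_{m_n}(W_n+\eta_n)\leq\lambda_{m_n}(W_n)$. Apply Proposition \ref{prop:exact} to $V_n=W_n+\eta_n$, with $\Theta_n(\eta)=\eps_n(\|\eta_n+\eta\|_Y^2-\|\eta_n\|_Y^2)$.
\end{proof}

\section{The strong and weak coupling limits}\label{sec:limits}

We assume \eqref{H2} and \eqref{H3}, so that $U''(0)>0$. To prove Theorem \ref{thm:symmetry}, we take any sequence of ground states $\phi_n$, with arbitrary masses and with $g_n\to\infty$ or $g_n\to0$. It suffices to show that the conclusion holds along a subsequence.

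\subsection{Rescaling the field}
In both cases we write $\phi(x)=s_nW(\ell_nx)$, with $\ell_n\geq c$ and $s_n/\ell_n\to0$. Then $F(\phi)=s_n^2\ell_n^{-1}F_n(W)$, where
\[
F_n(W)=\int\Big(\frac{|\nabla W|^2}2+U_n(W)\Big),\qquad U_n(t)=\frac{U(s_nt)}{s_n^2\ell_n^2}.
\]
We may assume that $\ell_n$ has a limit in $(0,\infty]$, and we set $\mu=\lim U''(0)/\ell_n^2\geq0$. Since $U_n''(t)=\ell_n^{-2}U''(s_nt)$, hypothesis \eqref{H3} gives
\begin{equation}\label{Un}
|U_n''(t)-\mu|\leq\delta_n(1+t^4),\qquad|U_n(t)-\mu t^2/2|\leq\delta_n(t^2+t^6),\qquad\delta_n\to0 .
\end{equation}
Let $X_\mu$ be $H^1$ if $\mu>0$ and $\dot H^1$ if $\mu=0$, with norm $\|W\|_{X_\mu}^2=\|\nabla W\|^2+\mu\|W\|^2$. By \eqref{Un} and $U_n\geq0$, if $F_n(W_n)$ is bounded, then $(W_n)$ is bounded in $X_\mu$ and
\begin{equation}\label{lower}
F_n(W_n)\geq\tfrac12\|W_n\|_{X_\mu}^2-o(1).
\end{equation}

\subsection{Strong coupling}
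Let $g_n\to\infty$ and denote the masses by $\bar m_n$. Take $\ell_n=\max\{1,\bar m_n\}$ and $s_n=\ell_n/g_n$. We may assume that $m_n=\bar m_n/\ell_n$ tends to some $m\in[0,1]$. Note that $\mu>0$ if $m=0$. The rescaled ground state $V_n$ minimizes
\[
g_n^2\ell_n^{-1}\cE=Ng_n^2\lambda_{m_n}(V)+F_n(V).
\]
By Proposition \ref{prop:zero}, the minima are bounded. Thus $F_n(V_n)$ is bounded, and $\lambda_n=\lambda_{m_n}(V_n)\leq Cg_n^{-2}$.

We claim that $\lambda_n\leq(1-\kappa)m_n$ for some $\kappa>0$. Indeed, if $\lambda_n>m_n/2$ and $n$ is large, then $m_n\leq Cg_n^{-2}$ and $\ell_n=1$. In that case \eqref{binding} and Lemma \ref{lem:apriori} give $N(m_n-\lambda_n)\geq cg_n^{-2}\geq c'm_n$. By Lemma \ref{lem:compact}(a), we may therefore assume that $V_n\rightharpoonup V$ in $X_\mu$, and that $(m,V)$ has a zero mode.

Next, let $W\in X_\mu$ be any potential such that $(m,W)$ has a normalized zero mode $\omega$. We approximate it by $W_n\in H^1$ as follows.
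\begin{itemize}
\item If $m>0$ and $\mu>0$, let $W_n=W$.
\item If $\mu=0$, and hence $m=1$, choose $W_n\to W$ in $\dot H^1$ with $\delta_n\|W_n\|^2\to0$.
\item If $m=0$, fix $\chi\in\mathcal C_c^\infty$ with $\|(1-\chi)\omega\|\leq1/2$ and let $W_n=W-m_n\chi$. Then $D_{m_n,W_n}\omega=m_n(1-\chi)\omega$.
\end{itemize}
In each case Corollary \ref{cor:stable} applies. It gives $\eta_n\to0$ in $H^1$ with $\lambda_{m_n}(W_n+\eta_n)=0$, and $F_n(W_n+\eta_n)\to\frac12\|W\|_{X_\mu}^2$ by \eqref{Un}. By minimality,
\begin{equation}\label{upper}
\limsup_{n\to\infty}\big(Ng_n^2\lambda_n+F_n(V_n)\big)\leq\tfrac12\|W\|_{X_\mu}^2 .
\end{equation}

Taking $W=V$ and using \eqref{lower}, we see that $V_n\to V$ strongly in $X_\mu$. Hence $(m_n,V_n)\to(m,V)$. Proposition \ref{prop:exact} now applies with
\[
\Theta_n(\eta)=\frac{F_n(V_n+\eta)-F_n(V_n)}{Ng_n^2},
\]
because, by \eqref{Un}, the numerators are locally bounded in $\mathcal C^2$ on each finite-dimensional subspace of $\mathcal C_c^\infty$. We conclude that $\lambda_n=0$ for large $n$. By Theorem \ref{thm:zero}, $\phi_n$ then has no axis of symmetry. This proves part (2) of Theorem \ref{thm:symmetry}.

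Inequalities \eqref{lower} and \eqref{upper} also show that $V$ minimizes $\frac12\|W\|_{X_\mu}^2$ among the potentials with a zero mode, and that the rescaled energies converge to this minimum. For $\bar m_n=g_n\phi_v$ we have $m=1$ and $\mu=0$, which gives Remark \ref{rem:MIT}.

\subsection{Weak coupling}
Let $g_n\to0$ and denote the masses by $m_n$. Take $\eps_n=g_n^2$, $\ell_n=g_n^2m_n$ and $s_n=g_n\ell_n$. By Lemma \ref{lem:apriori}, $\ell_n\geq c$. For $W\in L^6$, let $e(\eps,W)$ be the bottom of the spectrum of the quadratic form
\[
h_{\eps,W}(\omega)=\|\nabla\omega\|^2+2\int W|\omega|^2+2\eps\re\langle T\omega,W\omega\rangle+\eps^2\|W\omega\|^2 .
\]
For $\eps>0$, we have $\lambda_{1/\eps}(\eps W)^2=\eps^{-2}+e(\eps,W)$. The rescaled ground state $W_n$ thus minimizes
\[
\cG_n(W)=\frac{\cE-Nm_n}{\eps_n\ell_n}=\frac{Ne(\eps_n,W)}{1+\sqrt{1+\eps_n^2e(\eps_n,W)}}+F_n(W).
\]
The limit functional is $\cG(W)=\frac N2e(0,W)+\frac12\|W\|_{X_\mu}^2$.

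\emph{Step 1: convergence.} We use \eqref{binding}, \eqref{GN} and the inequality $\sqrt{x^2+\eps^{-2}}-\eps^{-1}\geq\frac13\min\{\eps x^2,x\}$. They give
\[
F_n(W_n)\leq N\sup_{x\geq0}\Big(C\|W_n\|_6\,x^{1/2}-\tfrac13\min\{x^2,x/\eps_n\}\Big)\leq C\big(\|W_n\|_6^{4/3}+\eps_n\|W_n\|_6^2\big).
\]
By the Sobolev inequality, $F_n(W_n)$ is bounded. By \eqref{GN}, $e(\eps,W)\to e(0,W)$ as $\eps\to0$, uniformly on bounded sets of $L^6$. Using \eqref{lower} and competitors in $\mathcal C_c^\infty$, we see that $(W_n)$ is a minimizing sequence for $\cG$.

Moreover, $e(0,W_n)\leq-c<0$ for large $n$. If $\mu>0$, this follows from \eqref{binding} and Lemma \ref{lem:apriori}, which gives $F_n(W_n)\geq c$. If $\mu=0$, it follows from $\inf\cG<0$, as one sees by considering $t^2W(tx)$ with $e(0,W)<0$ and $t$ small.

As in Lemma \ref{lem:compact}(a), the lowest eigenfunctions of $-\Delta+2W_n$ have a non-zero weak limit after translation and extraction. Hence $W_n\rightharpoonup W_0$ with $e(0,W_0)\leq\lim e(0,W_n)<0$. It follows that $W_0$ minimizes $\cG$ and that $W_n\to W_0$ strongly in $X_\mu$.

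Let $u>0$ be the normalized lowest eigenfunction of $-\Delta+2W_0$. Then $W_0=-N(-\Delta+\mu)^{-1}u^2$, and $u$ minimizes $\|\nabla u\|^2-N\langle u^2,(-\Delta+\mu)^{-1}u^2\rangle$ on the unit sphere of $L^2$. By the strict rearrangement inequality \cite{Lb}, $u$ and $W_0$ are radial after a translation. We translate $W_n$ so as to minimize its distance to $W_0$. Then $W_n$ is orthogonal in $X_\mu$ to the derivatives $\partial_jW_0$.

\emph{Step 2: the Hessian.} The form $h_{\eps,W}$ depends polynomially on $(\eps,W)$. At $(0,W_0)$, its lowest eigenvalue is isolated and double. For nearby parameters, the two corresponding eigenvalues coincide, by the remark following \eqref{pair}. Hence $e$ is half their sum, and is analytic near $(0,W_0)$.

Let $r$ be the reflection in a plane $\nu^\perp$. For $\eta$ odd under $r$, second-order perturbation theory gives
\[
\cG''(W_0)(\eta,\eta)=\langle\eta,A\eta\rangle-4N\langle u\eta,B^{-1}u\eta\rangle,
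\]
where $A=-\Delta+\mu$ and $B=-\Delta+2W_0-e(0,W_0)$. We use a Perron--Frobenius argument, as in \cite{Le}. On odd functions, $A$ and $B$ are Dirichlet operators on a half-space, and $B$ is strictly positive. The operator $4NA^{-1/2}uB^{-1}uA^{-1/2}$ is compact and positivity improving. Its norm is at most $1$, because $W_0$ is a minimizer. So $1$ is at most a simple eigenvalue, and the odd kernel of the Hessian is spanned by $\partial_\nu W_0$. Consequently,
\begin{equation}\label{coercive}
\cG''(W_0)(\eta,\eta)\geq c\|\eta\|_{X_\mu}^2\qquad\text{for $\eta$ odd and orthogonal to $\partial_\nu W_0$ in $X_\mu$.}
\end{equation}
By rotation invariance, $c$ does not depend on $\nu$.

\emph{Step 3: symmetry.} Both $W_n$ and $W_n\circ r$ are critical points of $\cG_n$, and \eqref{coercive} applies to $d=W_n-W_n\circ r$. Let $W^t=W_n\circ r+td$. Subtracting the two equations and testing with $d$, we get
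\begin{equation}\label{difference}
0=\int_0^1\cG_n''(W^t)(d,d)\,dt\geq(c-o(1))\|d\|_{X_\mu}^2+\int_0^1\!\!\int\big(U_n''(W^t)-\mu\big)d^2\,dx\,dt,
\end{equation}
uniformly in $\nu$. If $\mu>0$, the last term is $o(1)\|d\|_{X_\mu}^2$ by \eqref{Un}.

If $\mu=0$, we argue as follows. By \eqref{H2} and \eqref{H3}, there is $t_0>0$ such that $U(t-t_0\sgn t)\leq U(t)$ for $|t|\geq t_0$. Let $\hat\phi_n$ be the truncation of $\phi_n$ at the levels $\pm t_0$. Replacing $\phi_n$ by $\phi_n-\hat\phi_n$ raises the quark energy by at most $Ng_nt_0$, and lowers $F$ by at least $\frac12\|\nabla\hat\phi_n\|^2$. Hence $\|\nabla\hat\phi_n\|^2\leq Cg_n$.

Fix $t_1\in(0,t_0)$ with $U''\geq0$ on $[-t_1,t_1]$. By the Sobolev inequality, $|\{|\phi_n|>t_1\}|\leq Cg_n^3$. So $U_n''(W^t)$ is non-negative outside a set of measure $Cg_n^3\ell_n^3$, and it is everywhere at least $-C\ell_n^{-2}$. By H\"older's inequality, the last term of \eqref{difference} is at least $-Cg_n^2\|\nabla d\|^2$.

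In both cases, for large $n$, we obtain $d=0$ for every $\nu$. Thus $W_n$ is radial. The quark energy $\ell_n(\eps_n^{-2}+e(\eps_n,W_n))^{1/2}$ is positive, and its eigenspace has dimension two. By the partial wave decomposition \cite[Section 4.6]{Th}, this eigenspace lies in one of the two channels of total angular momentum $1/2$. In the rescaled variables, $\omega'=\omega+O(\eps_n)$ in \eqref{pair}, so the upper component of an eigenfunction is close to $u$ times a constant spinor. This selects the channel of \eqref{ansatz}, and completes the proof of Theorem \ref{thm:symmetry}. \qed

\end{document}
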